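\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{times}

\title{Potential complexity with a change of topology of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ana}{{\it\Sigma}^{1}_{1}}
\newcommand{\Ca}{{\it\Pi}^{1}_{1}}
\newcommand{\Borel}{{\it\Delta}^{1}_{1}}
\newcommand{\bS}[1]{{\bf\Sigma}^{0}_{#1}}
\newcommand{\bP}[1]{{\bf\Pi}^{0}_{#1}}
\newcommand{\bD}[1]{{\bf\Delta}^{0}_{#1}}
\newcommand{\Ga}{{\bf\Gamma}}
\newcommand{\pot}{\mathrm{pot}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
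\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjectures}
\newtheorem{them}{Theorem}[subsection]
\newtheorem{defin}[them]{Definition}
\newtheorem{lemm}[them]{Lemma}

\begin{document}

\maketitle

\noindent{\bf Abstract.} The Debs-Lecomte dichotomy recognizes the subsets of the plane that become $\bP\xi$ after some refinement of the Polish topologies of the two factors. We prove a dichotomy in which the new open sets are required to be $\bS\zeta$, for a prescribed $\zeta\leq\omega_1$. It holds for every $\zeta$, every Wadge class of Borel sets and every dimension $2\leq d\leq\omega$. We also prove the version of the $\GG_0$-dichotomy for $\bS\xi$-measurable colorings, for every countable $\xi\geq 1$. This settles two conjectures of Lecomte and Zelen\'y.

\section{Introduction.}

We use the notation of [K] for classical descriptive set theory, and that of [M] for the effective theory. Throughout, $2\leq d\leq\omega$. A set $D$ \emph{separates} $A_0$ from $A_1$ if $A_0\subseteq D\subseteq\neg A_1$. If $S_0,S_1\subseteq\prod_{i<d}\XX_i$ and $A_0,A_1\subseteq\prod_{i<d}X_i$, then we write
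$$(S_0,S_1)\leq (A_0,A_1)$$
when there are continuous maps $f_i:\XX_i\to X_i$ such that $\prod_if_i$ sends $S_0$ into $A_0$ and $S_1$ into $A_1$.

Following Louveau [Lo2], a subset of a product of Polish spaces is $\pot(\Ga)$ if it belongs to $\Ga$ for some product of finer zero-dimensional Polish topologies. Our starting point is the main result of [L1] (Theorems 1.10 and 1.11 there).

\begin{thm} (Debs-Lecomte) There is a closed set $C\subseteq 2^\omega\times 2^\omega$, and for each $1\leq\xi<\omega_1$ a set $S\in\bS\xi(C)$, such that any two disjoint analytic subsets $A_0,A_1$ of a product of two Polish spaces satisfy exactly one of the following:

\noindent (a) Some $\pot(\bP\xi)$ set separates $A_0$ from $A_1$.

\noindent (b) $(S,C\setminus S)\leq (A_0,A_1)$.\end{thm}

In [L2], Lecomte extends this to every dimension, to the classes $\bD\xi$, and to the \emph{Wadge classes of Borel sets}. Such a class consists of the continuous preimages, in zero-dimensional Polish spaces, of a fixed Borel subset of $\omega^\omega$.

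These results put no bound on the complexity of the new open sets. If no refinement at all is allowed, then the corresponding dichotomies are those of Louveau and Saint Raymond [Lo-SR1], [Lo-SR2]. Between these two extremes, the problem was open already for $\Ga=\bS1$. The following statements are Conjectures 1 and 2 in [L-Z]. The first one is a level by level form of the $\GG_0$-dichotomy of [K-S-T]. A \emph{$\bD\xi$ coloring} of a relation $A$ on $X$ is a map $c:X\to\omega$ with $\bD\xi$ fibers such that $c(x)\neq c(y)$ whenever $(x,y)\in A$.

\begin{conj} (Lecomte-Zelen\'y) Let $1\leq\xi<\omega_1$.

\noindent (1) Among the analytic relations on zero-dimensional Polish spaces with no $\bD\xi$ coloring, there is a least one for continuous homomorphisms.

\noindent (2) Among the pairs of disjoint analytic subsets of a product of two Polish spaces that no countable union of $\bS\xi\times\bS\xi$ sets separates, there is a $\leq$-least one, which lives in a product of zero-dimensional spaces.\end{conj}

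In [L-Z], (1) is proved for $\xi\leq 3$ and (2) for $\xi\leq 2$. Countable unions of $\bS1\times\bS\xi$ sets are treated in [L3]. Recently, Greenberg, Lecomte, Turetsky and Zelen\'y [G-L-T-Z] obtained a weak form of (1), with homomorphisms that are not continuous, and proposed candidates for the least graphs. They list (2) as open for every $\xi\geq 3$.

The next definition puts (2) and Theorem 1.1 in a common frame. We fix a sequence $\zeta=(\zeta_i)_{i<d}$ of ordinals with $1\leq\zeta_i\leq\omega_1$, and $\bS{\omega_1}$ denotes the class of Borel sets. \emph{When $\zeta_i=1$, the $i$-th factor of our products is assumed to be zero-dimensional.}

\begin{defi} Let $(X_i)_{i<d}$ be Polish spaces. A \underline{$\zeta$-refinement} is a sequence $(\nu_i)_{i<d}$, where $\nu_i$ is a finer zero-dimensional Polish topology on $X_i$ whose open sets are in $\bS{\zeta_i}(X_i)$. A subset of $\prod_iX_i$ is \underline{$\pot_\zeta(\Ga)$} if it is in $\Ga\big(\prod_i(X_i,\nu_i)\big)$ for some $\zeta$-refinement.\end{defi}

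If all the $\zeta_i$'s are $\omega_1$, then $\pot_\zeta(\Ga)=\pot(\Ga)$. If they are all $1$, then $\pot_\zeta(\Ga)=\Ga$. If $d=2$, then $\pot_\zeta(\bS1)$ is the class of countable unions of $\bS{\zeta_0}\times\bS{\zeta_1}$ sets, by Lemma 2.2.1 below.

From now on, \emph{$\Ga$ is a Wadge class of Borel sets, or one of the classes $\bD\xi$}. We will construct a closed set $\CC\subseteq(\omega^\omega)^d$ and a continuous map $\lambda:\CC\to\omega^\omega$, which depend on $d$ and $\zeta$ but not on $\Ga$. As in [L1], the main result has two halves.

\begin{thm} Let $S_0,S_1$ be disjoint Borel subsets of $\CC$ with $S_1\in\Ga(S_0\cup S_1)$, $(X_i)_{i<d}$ be Polish spaces, and $A_0,A_1$ be disjoint analytic subsets of $\prod_iX_i$. Then at least one of the following holds:

\noindent (a) Some $\pot_\zeta(\Ga)$ set separates $A_0$ from $A_1$.

\noindent (b) $(S_0,S_1)\leq (A_0,A_1)$.

\noindent If no $\pot_\zeta(\Ga)$ set separates $S_0$ from $S_1$, then exactly one of them holds.\end{thm}

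The meaning of $\Ga(E)$ for a non-Polish space $E$ is given in Subsection 2.2. If $S_0\cup S_1=\CC$, then the hypothesis just says that $S_0$ is in the dual class $\check\Ga(\CC)$.

\begin{thm} (a) For each $\zeta$-refinement $(\nu_i)$ of $(\omega^\omega)_{i<d}$, there is a continuous map $g:\omega^\omega\to\prod_i(\omega^\omega,\nu_i)$, with values in $\CC$, such that $\lambda\circ g$ is the identity.

\noindent (b) There are disjoint Borel sets $S_0,S_1\subseteq\CC$, with $S_1\in\Ga(S_0\cup S_1)$, that no $\pot_\zeta(\Ga)$ set separates. If $\Ga$ is not self-dual, then we can take $S_0:=\lambda^{-1}(H)$ and $S_1:=\CC\setminus S_0$, for any $H\in\check\Ga(\omega^\omega)\setminus\Ga$.\end{thm}

\begin{cor} For all $d$, $\zeta$ and $\Ga$, there are disjoint Borel sets $S_0,S_1\subseteq(\omega^\omega)^d$ such that, for any disjoint analytic subsets $A_0,A_1$ of a product of $d$ Polish spaces, exactly one of the following holds:

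\noindent (a) Some $\pot_\zeta(\Ga)$ set separates $A_0$ from $A_1$.

\noindent (b) $(S_0,S_1)\leq (A_0,A_1)$.\end{cor}

Taking $d=2$, $\zeta=(\xi,\xi)$ and $\Ga=\bS1$ proves Conjecture 1.2.(2) for all $\xi\geq2$. The case $\xi=1$ is elementary, and is in [L-Z]. The same construction also gives Conjecture 1.2.(1).

\begin{thm} Let $1\leq\xi<\omega_1$. There are a zero-dimensional Polish space $\XX$ and an irreflexive relation $\GG$ on $\XX$, closed in the complement of the diagonal, such that, for any Polish space $X$ (zero-dimensional if $\xi=1$) and any analytic relation $A$ on $X$, exactly one of the following holds:

\noindent (a) The relation $A$ has a $\bD\xi$ coloring.

\noindent (b) There is $f:\XX\to X$ continuous with $\GG\subseteq(f\times f)^{-1}(A)$.\end{thm}

When all the $\zeta_i$'s are $\omega_1$, Corollary 1.6 is the dichotomy of [L1] and [L2], except that our test is not carried by a compact set. Debs also showed that the maps can be one-to-one in the dichotomy for $\pot(\bP\xi)$ when $\xi\geq3$ (see [L1]). Neither compactness nor injectivity survives when the ranks are bounded. Call \emph{test} a pair of disjoint analytic sets which is $\leq$-least among those that no $\pot_\zeta(\Ga)$ set separates.

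\begin{prop} Let $d=2$.

\noindent (a) If $2\leq\zeta_0<\omega_1$ and $\Ga\in\{\bS1,\bP1\}$, then there is no test in a product $\XX_0\times\XX_1$ with $\XX_1$ $\sigma$-compact.

\noindent (b) If $\zeta_0,\zeta_1<\omega_1$ and $\bD1\subseteq\Ga$, then there is no test for which $f_0$ and $f_1$ can always be chosen one-to-one.\end{prop}

The proofs in [L1] and [L2] start from a given example, and analyze it with the Debs-Saint Raymond representation theorem. We do not use that theorem. Instead, we let the example be generated freely by one amalgamation rule, which is a formal copy of a property of the topologies of Louveau [Lo1]. The rule can therefore be realized by $\Ana$ sets, which gives the reduction. It also yields an untagging lemma, which shows that the example is complicated.

The rule is close to Lemma 2.2.2.(b) in [L1], and to the back-and-forth conditions of Ash [A]. Untagging goes back to Steel [S], and was brought to bear on colorings in [G-L-T-Z]. The kernels of Subsection 2.4 are a variant of the $\Ana$ sets that detect non-separability in [L2]. We do not decide whether the particular graphs proposed in [G-L-T-Z] are least.

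Section 2 contains the construction of $\CC$ and the proof of Theorem 1.4. Theorem 1.5, Theorem 1.7 and Proposition 1.8 are proved in Sections 3, 4 and 5 respectively.

\section{Proof of Theorem 1.4.}

\subsection{The closed set.}

\noindent{\bf Notation.} The symbol $\infty$ is larger than every ordinal. We put $L_i:=\{\sigma\mid\sigma<\zeta_i\}$ if $\zeta_i<\omega_1$, and $L_i:=\{0,\infty\}$ if $\zeta_i=\omega_1$.

We build, in $\omega$ stages, a tree $\PP$ of finite sequences and rooted trees $T_i$, for $i<d$. Some pairs of nodes of $T_i$ are joined by \emph{arrows} $r\to_\sigma s$, of \emph{weight} $\sigma\in L_i\cup\{\infty\}$. We write $r\leq_\sigma s$ if $r=s$, or if there is a path of arrows from $r$ to $s$ whose weights are all at least $\sigma$. Each $p\in\PP$ comes with a node $p_i\in T_i$ for each $i<d$, and with a finite set of \emph{commitments}, which are triples $(j,e,\sigma)$ with $j<d$, $e\in T_j$ and $\sigma\in L_j$.

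At stage $0$ we have only the empty sequence $\emptyset\in\PP$, which has no commitment, and the root $\emptyset_i$ of each $T_i$. At each later stage we apply the following rules to all the data available from the earlier stages and not yet used.\medskip

\noindent{\bf (A)} Assume that $\zeta_i<\omega_1$, $\sigma<\zeta_i$, and $r\leq_{\sigma+1}s$ in $T_i$. Add to $T_i$ a new child $a=\langle r,s,\sigma\rangle$ of $s$, with the arrows $r\to_\infty a$ and $s\to_\sigma a$.\medskip

\noindent{\bf (B)} Assume that $p\in\PP$, $j<d$, $p_j\leq_\infty e$ in $T_j$, $\sigma\in L_j$ and $b\in\omega$. Add to $\PP$ the successor $q:=p^\frown(j,e,\sigma,b)$ of $p$. Its commitments are those of $p$, together with $(j,e,\sigma)$. Add to $T_j$ a new child $q_j$ of $e$, and to each other $T_i$ a new child $q_i$ of $p_i$. The node $q_i$ receives an arrow of weight $0$ from its parent, and an arrow $e'\to_{\sigma'}q_i$ for each commitment $(i,e',\sigma')$ of $q$.\medskip

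An arrow $r\to_\sigma s$ will be interpreted as: ``the set attached to $s$ lies in the level $\sigma$ closure of the set attached to $r$''. In (B), one coordinate runs ahead from $p_j$ to $e$ while the others wait. Each coordinate then takes one step, which records what happened.

By induction on the stages, each arrow goes from a node to one of its strict descendants, and $p_i$ is a strict ancestor of $q_i$ in (B). So $\leq_0$ is the tree order of $T_i$. New arrows end at new nodes, so the relations between old nodes never change. We denote by $|s|$ the height of $s$. Note that $|p_i|\geq|p|$, with equality for all but finitely many $i$.

All these trees are countable. Each $s\in T_i$ satisfies $p_i\leq_\infty s$ for some $p$, and therefore has infinitely many children, by (B). So we can identify the space $[T_i]$ of infinite branches with $\omega^\omega$. Let $N_s$ be the set of branches through $s$.

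If $(p^n)$ is a branch of $\PP$, then let $x_i$ be the branch of $T_i$ through all the $p^n_i$'s, and put $\Phi\big((p^n)\big):=(x_i)_{i<d}$. We define $\CC$ to be the range of $\Phi$.

\begin{lemm} The set $\CC$ is closed, and $\Phi:[\PP]\to\CC$ is a homeomorphism.\end{lemm}

\pf Put $M_p:=\prod_iN_{p_i}$, which is closed. Let $q\neq q'$ be successors of $p$, and assume that $M_q$ meets $M_{q'}$. As $d\geq2$, there is $i$ such that $q'_i$ is a child of $p_i$. The node $q_i$ is a strict descendant of $p_i$, comparable with $q'_i$ and different from it. So $q'_i$ is a strict ancestor of $q_i$, and $q'$ was created at an earlier stage than $q$. By symmetry, $q$ was also created earlier than $q'$, which is impossible. Thus the $M_q$'s, for $q$ a successor of $p$, are pairwise disjoint subsets of $M_p$.

They form a locally finite family. Indeed, for each successor $q$, the node $q_0$ is a child of $p_0$ or the node $q_1$ is a child of $p_1$, and either node determines $q$. So if $x\in M_p$, then the neighborhood of $x$ obtained by fixing $x_i$ up to height $|p_i|+1$, for $i<2$, meets at most two of the $M_q$'s.

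Inductively, $(M_q)_{|q|=n}$ is a locally finite family of pairwise disjoint closed sets. Hence $\CC=\bigcap_n\bigcup_{|q|=n}M_q$ is closed, $\Phi$ is one-to-one, and each $M_q\cap\CC$ is clopen in $\CC$, so that $\Phi^{-1}$ is continuous. Finally, $\Phi$ is continuous since $|p^n_i|\geq n$.\qed

For $x\in\CC$, we define $\lambda(x)$ to be the sequence of the labels $b$ that appear along the branch $\Phi^{-1}(x)$.

\subsection{The classes.}

\begin{lemm} Let $X$ be a Polish space and $2\leq\eta\leq\omega_1$. Any countable family of $\bS\eta$ subsets of $X$ is contained in a finer zero-dimensional Polish topology made of $\bS\eta(X)$ sets.\end{lemm}

\pf Each $\bS\eta$ set is a countable union of $\bD\eta$ sets. By 22.18 in [K] (13.1 if $\eta=\omega_1$), each $\bD\eta$ set is clopen for a finer Polish topology made of $\bS\eta(X)$ sets. By 13.3 in [K], countably many such topologies generate another one. So there is an increasing sequence $(\nu^k)$ of such topologies for which the given sets, and the open sets of $\nu^k$, are unions of $\nu^{k+1}$-clopen sets. The topology generated by $\bigcup_k\nu^k$ is suitable.\qed

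\begin{defin} We define \underline{descriptions} $u$, and classes $\Ga_u(E)$ for $E$ separable, metrizable and zero-dimensional, by induction.

\noindent (a) $\bot$ and $\top$ are descriptions, $\Ga_\bot(E):=\{\emptyset\}$ and $\Ga_\top(E):=\{E\}$.

\noindent (b) Let $1\leq\xi<\omega_1$, and let $u_0,u_1,\ldots$ be descriptions in which only ordinals $\geq\xi$ occur. Then $u:=\big(\xi,(u_k)_{k\geq0}\big)$ is a description, and $\Ga_u(E)$ consists of the sets
$$\bigcup_n(C_n\cap D_n)\ \cup\ \Big(D'\setminus\bigcup_nC_n\Big),\eqno(*)$$
where the $C_n$'s are pairwise disjoint $\bS\xi$ sets, $D_n\in\bigcup_{k\geq1}\Ga_{u_k}(E)$ and $D'\in\Ga_{u_0}(E)$.

A \underline{partition description} is a pair $u=\big(\xi,(u_k)_{k\geq1}\big)$, with $\xi$ and the $u_k$'s as in (b). Its class consists of the sets $\bigcup_n(C_n\cap D_n)$ as above for which $\bigcup_nC_n=E$.\end{defin}

These classes are closed under continuous preimages. We use two known results.

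\begin{them} (a) (Louveau-Saint Raymond, [Lo-SR2]) Each non self-dual Wadge class of Borel sets is of the form $\Ga_u$, for some description $u$.

\noindent (b) (Wadge, [W]; see also [C-M-M]) If a Borel set $H\subseteq\omega^\omega$ is Wadge reducible to its complement, then $H=\bigcup_n(C_n\cap H_n)$, where $(C_n)$ is a partition into clopen sets and each $H_n$ is non self-dual and Wadge reducible to $H$.\end{them}

The descriptions of [Lo-SR2] also allow complementation. It can be pushed down to $\bot$ and $\top$, since complementing $(*)$ amounts to complementing $D'$ and the $D_n$'s. The equality in (a) passes from $\omega^\omega$ to the nonempty zero-dimensional Polish spaces, as these are retracts of $\omega^\omega$.

By (a) and (b), a self-dual Wadge class of Borel sets has a partition description with $\xi=1$, in which the $\Ga_{u_k}$'s are non self-dual Wadge classes contained in it. The class $\bD\xi$ has a partition description in which the $u_k$'s are $\bot$ and $\top$. So we can fix a description or a partition description $u$ of $\Ga$, and put $\Ga(E):=\Ga_u(E)$ for every $E$ as above.

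\subsection{The topologies.}

Let $X_i,A_0,A_1$ be as in Theorem 1.4. We may assume that the $X_i$'s are nonempty. Put $Z:=\prod_iX_i$, and let $\pi_i:Z\to X_i$ be the projections. We work relative to an oracle, omitted from the notation, for which the following hold uniformly in $i$. The spaces $X_i$ and $Z$ are recursively presented, $A_0$ and $A_1$ are $\Ana$, $u$ and the countable $\zeta_i$'s are recursive, and $X_i$ has a $\Borel$-enumerated clopen basis if $\zeta_i=1$.\medskip

\noindent{\bf Notation.} Let $E$ be a recursively presented Polish space. We use the standard coding $(B_n)_{n\in\mathcal W}$ of $\Borel(E)$. Here $\mathcal W\subseteq\omega$ is $\Ca$, and so are the relations ``$n\in\mathcal W$ and $x\in B_n$'' and ``$n\in\mathcal W$ and $x\notin B_n$'' (see Theorem 3.3.1 in [H-K-Lo]).

Call a metrizable topology $\tau$ on $E$ \emph{effective} if it has a basis $(B_n)_{n\in I}$ with $I\subseteq\mathcal W$ in $\Ca$, and each $\tau$-open set is a union of $\tau$-closed $\Borel$ sets. The given topology of $E$ is effective. If $\tau$ is effective, then we put $\tau^1:=\tau$. For $2\leq\rho<\omega_1^{\rm CK}$, we let $\tau^\rho$ be generated by the $\Borel$ sets that are $\tau^\sigma$-closed for some $1\leq\sigma<\rho$.

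The topologies $\tau^\rho$ increase with $\rho$. If $\rho\geq2$, then the generating sets form a clopen basis of $\tau^\rho$, and by induction they are $\bD\rho$ for $\tau$.

\begin{defin} Let $\tau$ be a topology on $E$ with a basis of $\Borel$ sets. A $\Ana$ set $W$ is \underline{$\tau$-quasi-open} if $W$ meets every $\Ana$ set whose $\tau$-closure it meets.\end{defin}

A $\tau$-open $\Borel$ set is $\tau$-quasi-open, and quasi-openness is preserved when the topology is refined. If $W\subseteq X_i$ is quasi-open, then so is $\pi_i^{-1}(W)$ for a product topology, since $\pi_i$ is continuous and sends $\Ana$ sets to $\Ana$ sets.

\begin{lemm} If $W$ is $\tau$-quasi-open and $V$ is $\Ana$, then $W\cap\overline V^\tau\subseteq\overline{W\cap V}^\tau$. The intersection of two $\tau$-quasi-open sets is $\tau$-quasi-open.\end{lemm}

\pf Let $x\in W\cap\overline V^\tau$, and let $B$ be a $\tau$-open $\Borel$ neighborhood of $x$. Then $x\in\overline{B\cap V}^\tau$, so $W$ meets $B\cap V$. This gives the inclusion. If $W'$ is also quasi-open and $\overline V^\tau$ meets $W\cap W'$, then $\overline{W\cap V}^\tau$ meets $W'$, and hence so does $W\cap V$.\qed

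The next lemma is essentially in [Lo1] and [Lo2].

\begin{lemm} (Louveau) Let $\tau$ be effective, and $U$ be $\Ana$.

\noindent (a) The basis of $\tau^\rho$ has a $\Ca$ set of codes, and $\overline U^{\tau^\rho}$ is $\Ana$, uniformly in $U$ and in a notation for $\rho$.

\noindent (b) If $1\leq\sigma<\rho$, then $\overline U^{\tau^\sigma}$ is $\tau^\rho$-quasi-open.\end{lemm}

\pf (a) Assume that the set $I_\rho$ of codes for the basis of $\tau^\rho$ is $\Ca$. Then
$$x\notin\overline U^{\tau^\rho}\ \Leftrightarrow\ \exists n\in I_\rho\ \ \big(x\in B_n\mbox{ and }B_n\cap U=\emptyset\big),$$
which is $\Ca$. The statement that $n$ codes a $\tau^\rho$-closed set is also $\Ca$, since it reads
$$n\in\mathcal W\ \mbox{ and }\ \forall x\ \big[x\in B_n\mbox{ or }\exists m\in I_\rho\ (x\in B_m\mbox{ and }B_m\cap B_n=\emptyset)\big].$$
We conclude by effective transfinite recursion.\smallskip

\noindent (b) Let $V$ be a $\Ana$ set disjoint from $\overline U^{\tau^\sigma}$. The set $J:=\{n\in I_\sigma\mid B_n\cap U=\emptyset\}$ is $\Ca$, and $V\subseteq\bigcup_{n\in J}B_n$. By reflection there is a $\Borel$ set $J'\subseteq J$ with $V\subseteq\bigcup_{n\in J'}B_n$. The complement of this union is $\Borel$ and $\tau^\sigma$-closed, and thus $\tau^\rho$-open. It contains $\overline U^{\tau^\sigma}$ and misses $V$.\qed

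\noindent{\bf Notation.} Let $\tau_i$ be the given topology of $X_i$. For $U\subseteq X_i$, we denote by $\cl_\sigma U$ the $\tau_i^\sigma$-closure of $U$ if $1\leq\sigma<\omega_1^{\rm CK}$. We also put $\cl_0U:=X_i$ and $\cl_\infty U:=U$.

Let $\theta_i:=\tau_i^{\zeta_i}$ if $\zeta_i<\omega_1$, and let $\theta_i$ be generated by $\Borel(X_i)$ if $\zeta_i=\omega_1$. Each $\theta_i$ has a $\Ca$-coded basis of $\theta_i$-clopen $\Borel$ sets, uniformly in $i$. So the product topology $\theta:=\prod_i\theta_i$ on $Z$ is effective and zero-dimensional. We denote by $\Cl_\rho$ the closure for $\theta^\rho$. As $\theta_i\subseteq\bS{\zeta_i}(X_i)$, Lemma 2.2.1 gives
$$\Ga(Z,\theta)\subseteq\pot_\zeta(\Ga).\eqno(1)$$

We recall the standard properties of the Gandy-Harrington topology (see Subsection 2.2 in [L1]). The set $\Omega:=\{z\in Z\mid\omega_1^z=\omega_1^{\rm CK}\}$ is $\Ana$ and meets every nonempty $\Ana$ set. The traces on $\Omega$ of the $\Ana$ sets form a clopen basis for a Polish topology. In particular, these traces are Borel in $Z$. \emph{Baire category will refer to this topology.} We write $V\subseteq^*P$ if $(V\cap\Omega)\setminus P$ is meager.

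Let $\mathcal R$ be the closure under finite intersections of the family consisting of the $\theta$-clopen $\Borel$ sets and of the cylinders $\pi_j^{-1}(\cl_\sigma U)$, where $j<d$, $\sigma\in L_j$ and $U\in\Ana(X_j)$. Let $t$ be the topology on $\Omega$ generated by the traces of the members of $\mathcal R$. It lies between $\theta$ and the Gandy-Harrington topology.

\begin{lemm} Each $R\in\mathcal R$ is $\theta$-quasi-open, and $R\cap\Omega$ is $t$-clopen.\end{lemm}

\pf By Lemma 2.3.2, it is enough to consider a cylinder, and the case $\sigma=0$ is trivial. If $1\leq\sigma<\zeta_j<\omega_1$, then $\cl_\sigma U$ is $\theta_j$-closed, and $\theta_j$-quasi-open by Lemma 2.3.3. If $\sigma=\infty$, then $U$ is $\theta_j$-quasi-open by the separation theorem. Moreover, if $z\in\Omega$ and $z_j\notin U$, then $z_j$ has recursive rank for a canonical $\Ca$-norm on $\neg U$. So $z_j$ belongs to a $\Borel$ set disjoint from $U$.\qed

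The following adapts the category argument of [Lo1].

\begin{lemm} Let $G\subseteq\Omega$ be comeager, $1\leq\xi<\omega_1^{\rm CK}$, $O\in\bS\xi(G,t)$, and $V$ be a $\Ana$ set such that $V\cap O$ is not meager. Then there is a $\theta^\xi$-quasi-open set $W$ meeting $V$ with $W\subseteq^*O$.\end{lemm}

\pf We use induction on $\xi$. If $\xi=1$, then we take $W\in\mathcal R$ meeting $V$ with $W\cap G\subseteq O$.

If $\xi\geq2$, then there are $1\leq\sigma<\xi$ and $P\in\bP\sigma(G,t)$ such that $P\subseteq O$ and $V\cap P$ is not meager. As $P$ has the Baire property, there is a nonempty $\Ana$ set $V'\subseteq V$ with $V'\subseteq^*P$. The set $W:=\Cl_\sigma V'$ is $\theta^\xi$-quasi-open and meets $V$. Assume that $W\not\subseteq^*P$. The induction hypothesis gives a $\theta^\sigma$-quasi-open set $W'$ meeting $W$ with $W'\subseteq^*G\setminus P$. Then $W'\cap V'$ is a nonempty $\Ana$ set with meager trace on $\Omega$, which is impossible.\qed

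\subsection{The kernel.}

\noindent{\bf Notation.} For $\Ana$ sets $E_0,E_1\subseteq Z$, we define the \emph{kernel} $K_v(E_0,E_1)$ by induction on $v$, where $v$ is $u$ or a description occurring in $u$. We put $K_\bot(E_0,E_1):=E_0$ and $K_\top(E_0,E_1):=E_1$. If $v=\big(\xi,(v_k)\big)$, then we first put
$$F=F_v(E_0,E_1):=\bigcap_{k\geq1}\Cl_\xi K_{v_k}(E_0,E_1).$$
We set $K_v(E_0,E_1):=K_{v_0}(E_0\cap F,E_1\cap F)$ if $v$ is a description, and $K_v(E_0,E_1):=F$ if $v$ is a partition description.

By Lemma 2.3.3.(a) and effective transfinite recursion, all these sets are $\Ana$. They increase with $E_0$ and $E_1$. If $v$ is a description, then $K_v(E_0,E_1)\subseteq E_0\cup E_1$.

\begin{lemm} Let $W$ be $\theta^\xi$-quasi-open, and $v$ be a description in which only ordinals $\geq\xi$ occur. Then $W\cap K_v(E_0,E_1)\subseteq K_v(W\cap E_0,W\cap E_1)$.\end{lemm}

\pf This is clear for $\bot$ and $\top$. Otherwise put $F:=F_v(E_0,E_1)$ and $F':=F_v(W\cap E_0,W\cap E_1)$. Lemma 2.3.2 and the induction hypothesis for the $v_k$'s, $k\geq1$, give $W\cap F\subseteq F'$. The induction hypothesis for $v_0$ and monotonicity then give
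$$W\cap K_{v_0}(E_0\cap F,E_1\cap F)\subseteq K_{v_0}(W\cap E_0\cap F',W\cap E_1\cap F'),$$
as desired.\qed

\begin{them} Let $E_0,E_1\subseteq Z$ be $\Ana$, and $v$ be as above. The following are equivalent:

\noindent (a) $K_v(E_0,E_1)=\emptyset$.

\noindent (b) Some set in $\Ga_v(Z,\theta)$ separates $E_0$ from $E_1$.

\noindent (c) There are $G\subseteq\Omega$ comeager and $D\in\Ga_v(G,t)$ with $E_0\subseteq^*D$ and $E_1\subseteq^*G\setminus D$.\end{them}

\pf The implication (b) $\Rightarrow$ (c) holds since $t$ is finer than $\theta$ on $\Omega$. We prove the other two by induction on $v$, for all pairs at once. They are clear for $\bot$ and $\top$. So let $v=\big(\xi,(v_k)\big)$ and $F:=F_v(E_0,E_1)$.\smallskip

\noindent (a) $\Rightarrow$ (b) Write $Z\setminus F=\bigcup_nW_n$, where $W_n$ is $\Borel$, is $\bD\xi$ for $\theta$, and misses $K_{v_k}(E_0,E_1)$ for some $k=k(n)\geq1$. Then
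$$K_{v_k}(W_n\cap E_0,W_n\cap E_1)\subseteq W_n\cap K_{v_k}(E_0,E_1)=\emptyset.$$
So some $D_n\in\Ga_{v_k}(Z,\theta)$ separates $W_n\cap E_0$ from $W_n\cap E_1$. Put $C_n:=W_n\setminus\bigcup_{m<n}W_m$. If $v$ is a partition description, then $F=\emptyset$ and $\bigcup_n(C_n\cap D_n)$ is suitable. Otherwise some $D'\in\Ga_{v_0}(Z,\theta)$ separates $E_0\cap F$ from $E_1\cap F$, and the set $(*)$ is suitable.\smallskip

\noindent (c) $\Rightarrow$ (a) Write $D$ as in Definition 2.2.2. We claim that each $F\cap C_n$ is meager. If not, then Lemma 2.3.5 gives a $\theta^\xi$-quasi-open set $W$ meeting $F$ with $W\subseteq^*C_n$. Choose $k\geq1$ with $D_n\in\Ga_{v_k}(G,t)$. As $F\subseteq\Cl_\xi K_{v_k}(E_0,E_1)$, the set $W$ meets $K_{v_k}(E_0,E_1)$. By Lemma 2.4.1, $K_{v_k}(W\cap E_0,W\cap E_1)$ is not empty. But $D$ agrees with $D_n$ on $C_n$, so that $W\cap E_0\subseteq^*D_n$ and $W\cap E_1\subseteq^*G\setminus D_n$. This contradicts the induction hypothesis.

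If $v$ is a partition description, then the claim shows that $F\cap\Omega$ is meager, so $F$ is empty. Otherwise it shows that $E_0\cap F\subseteq^*D'$ and $E_1\cap F\subseteq^*G\setminus D'$, and we apply the induction hypothesis to $v_0$.\qed

\subsection{Proof of Theorem 1.4.}

We fix a complete compatible metric on each $X_i$, and consider the following game. Put $p^0:=\emptyset$ and $R_0:=Z$. Player II opens with a nonempty $\Ana$ set $V_0\subseteq Z$. Round $n\geq1$ goes as follows.\medskip

\noindent - Player I plays a successor $p^n$ of $p^{n-1}$ in $\PP$, and a set $R_n\in\mathcal R$. He must ensure that $R_n\subseteq R_{n-1}$, that $R_n$ meets $V_{n-1}$, and that $\pi_i[R_n]$ has diameter at most $2^{-n}$ for each $i<\min(n,d)$.\smallskip

\noindent - Player II plays a nonempty $\Ana$ set $V_n\subseteq R_n$.\medskip

\noindent Both players always have a legal move. A run determines $x:=\Phi\big((p^n)\big)\in\CC$, and the unique point $z$ of $\bigcap_n\overline{R_n}$, the closures being taken for the given topology of $Z$. Player II wins if
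$$\forall\varepsilon<2\quad\big(x\in S_\varepsilon\ \Rightarrow\ z\in A_\varepsilon\cap\Omega\big).$$
There are countably many moves, $x$ and $z$ depend continuously on the run, and the sets $S_\varepsilon$ and $A_\varepsilon\cap\Omega$ are Borel. So the game is determined, by Martin's theorem (20.5 in [K]).\bigskip

\noindent{\bf Claim 1.} If I has a winning strategy, then $K_u(A_0,A_1)=\emptyset$ and (a) holds.\medskip

Let $w$ be a position consistent with the strategy at which II is to move, and let $R(w)$ be the last $R_n$ defined at $w$. Enumerate the legal moves of II as $(V^k)_{k\in\omega}$, and let $R^k(w)$ be the set that I plays in response to $V^k$. As $R^k(w)$ meets $V^k$, the trace on $\Omega$ of $\bigcup_kR^k(w)$ is open and dense in $R(w)\cap\Omega$. Hence
$$G:=\Omega\setminus\bigcup_w\Big(R(w)\setminus\bigcup_kR^k(w)\Big)$$
is comeager.

Given $z\in G$, let II always play $V^k$ for the least $k$ such that $z\in R^k(w)$. This defines a run in which $z\in R_n$ for all $n$. So the two points determined by this run are some $h(z)\in\CC$, and $z$ itself. By Lemma 2.3.4, each finite part of the run is a $t$-locally constant function of $z$. Thus $h:(G,t)\to\CC$ is continuous.

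Since I wins, for each $z\in G$ there is $\varepsilon$ with $h(z)\in S_\varepsilon$ and $z\notin A_\varepsilon$. So $h$ takes its values in $S_0\cup S_1$, and $D:=h^{-1}(S_1)$ is in $\Ga(G,t)$, contains $A_0\cap G$, and misses $A_1$. Theorem 2.4.2 and (1) finish the proof of the claim.\hfill$\diamond$\bigskip

\noindent{\bf Claim 2.} If II has a winning strategy, then (b) holds.\medskip

We attach to each $s\in T_i$ a $\Ana$ set $U_s\subseteq X_i$ and an open $\Borel$ set $O_s\subseteq X_i$. We attach to each $p\in\PP$ a position consistent with the strategy, which ends with the moves $(p,R_p)$ and $V_p$ (just $V_\emptyset$ if $p=\emptyset$, with $R_\emptyset:=Z$). It will extend the positions attached to the predecessors of $p$. We require the following.\medskip

\noindent (i) $\emptyset\neq U_s\subseteq O_s$, and $O_s\subseteq O_r$ if $r$ is the parent of $s$.\smallskip

\noindent (ii) $O_s=X_i$ if $|s|\leq i$, and $O_s$ has diameter at most $2^{-|s|}$ otherwise.\smallskip

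\noindent (iii) If $r\to_\sigma s$, then $U_s\subseteq\cl_\sigma U_r$.\smallskip

\noindent (iv) $U_{p_i}=\pi_i[V_p]$ and $\pi_i[R_p]\subseteq O_{p_i}$.\smallskip

\noindent (v) If $(j,e,\sigma)$ is a commitment of $p$, then $\pi_j[R_p]\subseteq\cl_\sigma U_e$.\medskip

\noindent The operators $\cl_\sigma$ are monotone and idempotent, and they decrease as $\sigma$ increases. So (iii) implies that $U_s\subseteq\cl_\sigma U_r$ whenever $r\leq_\sigma s$.

We follow the stages of Subsection 2.1. At stage $0$, $V_\emptyset$ is the opening move of II, and (ii) and (iv) define the rest.\medskip

\noindent $\bullet$ Let $a=\langle r,s,\sigma\rangle$ be created by (A). Then $U_s\subseteq\cl_{\sigma+1}U_r$. The set $W:=O_s\cap\cl_\sigma U_s$ contains $U_s$, and is $\tau_i^{\sigma+1}$-quasi-open by Lemmas 2.3.2 and 2.3.3. So there is a point in $W\cap U_r$. We choose a neighborhood $O_a\subseteq O_s$ of this point as in (ii), and put $U_a:=W\cap U_r\cap O_a$.\medskip

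\noindent $\bullet$ Let $q=p^\frown(j,e,\sigma,b)$ be created by (B). As $p_j\leq_\infty e$, we have $U_e\subseteq U_{p_j}=\pi_j[V_p]$. Choose $z\in V_p$ with $z_j\in U_e$. Then $z_j\in O_e$, and $z_i\in O_{p_i}$ for each $i$. So we can choose neighborhoods $O_{q_i}$ of the $z_i$'s that satisfy (ii) and are contained in the open sets attached to the parents. The set $J:=\{i<d\mid|q_i|>i\}$ is finite, and contains every $i<\min(|q|,d)$. For $i\in J$, choose a $\theta_i$-clopen $\Borel$ set $Y_i$ with $z_i\in Y_i\subseteq O_{q_i}$. Put
$$R_q:=R_p\cap\pi_j^{-1}(\cl_\sigma U_e)\cap\bigcap_{i\in J}\pi_i^{-1}(Y_i).$$
This set is in $\mathcal R$ and contains $z\in V_p$, so $(q,R_q)$ is a legal move for I. Let $V_q$ be the answer of II, and put $U_{q_i}:=\pi_i[V_q]$. Conditions (i), (ii), (iv) and (v) hold, and (iii) follows from (v) since $V_q\subseteq R_q$.\medskip

For $y\in[T_i]$, let $f_i(y)$ be the unique point in the intersection of the sets $\overline{O_s}$, for $s$ on $y$. By (i) and (ii), $f_i$ is well defined and continuous. Let $x=\Phi\big((p^n)\big)\in\CC$. The positions attached to the $p^n$'s form a run won by II, which determines $x$ and some point $z$. By (iv), $z_i\in\overline{O_{p^n_i}}$ for all $n$, so that $z_i=f_i(x_i)$. Thus $x\in S_\varepsilon$ implies that $\big(f_i(x_i)\big)_{i<d}\in A_\varepsilon$.\hfill$\diamond$\bigskip

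Finally, assume that both (a) and (b) hold, with witnesses $(\nu_i)$, $D$ and $(f_i)$. The graph of $f_i$ is closed in $\omega^\omega\times(X_i,\nu_i)$. So the topologies generated by the usual topology of $\omega^\omega$ and by $f_i^{-1}(\nu_i)$ form a $\zeta$-refinement. It shows that $(\prod_if_i)^{-1}(D)$ is $\pot_\zeta(\Ga)$, and this set separates $S_0$ from $S_1$.\qed

\noindent{\bf Remark.} Apply this proof to the pair given by Theorem 1.5.(b). It shows that some $\pot_\zeta(\Ga)$ set separates $A_0$ from $A_1$ exactly when $K_u(A_0,A_1)$ is empty. So it is enough to try the single topology $\theta$. This is the analogue for $\pot_\zeta(\Ga)$ of the effective characterization in Theorem 4.1 of [L1].

\section{Proof of Theorem 1.5.}

We fix $i<d$ and work in $T_i$. A \emph{code of rank $0$} is a node $w$, and it denotes $N_w$. A \emph{code of rank} $\rho\geq1$ is given by $\rho$ and a countable set of codes of smaller ranks, called its \emph{constituents}. It denotes the complement of the union of the sets denoted by its constituents. If $\rho\geq1$, then each $\bS\rho$ subset of $[T_i]$ is a countable union of sets with codes of rank less than $\rho$. We use the same letter for a code and for the set that it denotes.

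\begin{defi} A node $s$ \underline{forces} a code $w$ of rank $0$ if $w\leq_0s$. It \underline{forces} a code $P$ of positive rank if no $s'\geq_\infty s$ forces a constituent of $P$.\end{defi}

\begin{lem} Assume that $r$ forces a code $P$ of rank $\rho$, and that $r\leq_\sigma s$. If $\sigma=\infty$, or if $\rho\leq\sigma<\zeta_i<\omega_1$, then $s$ forces $P$.\end{lem}

\pf This is clear if $\sigma=\infty$ or $\rho=0$. In the other cases we use induction on $\rho$. Assume that some $s'\geq_\infty s$ forces a constituent $Q$ of $P$, of rank $\rho'<\rho$. Then $r\leq_{\rho'+1}s'$, so (A) provides a node $a$ with $r\leq_\infty a$ and $s'\leq_{\rho'}a$. By the induction hypothesis, $a$ forces $Q$. This is impossible since $r$ forces $P$.\qed

A \emph{chain} is a strictly $\leq_0$-increasing sequence $(c_n)$ of nodes. It \emph{forces} $P$ if $c_n$ forces $P$ for all large $n$. It \emph{settles} $P$ if it forces $P$ or some constituent of $P$.

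\begin{lem} Let $\mathcal F$ be a set of codes closed under taking constituents, and let $(c_n)$ be a chain that settles every member of $\mathcal F$ of positive rank. Then the branch $y$ through the $c_n$'s belongs to every $P\in\mathcal F$ that the chain forces.\end{lem}

\pf We use induction on the rank of $P$, the case of rank $0$ being clear. Assume that $y$ belongs to a constituent $Q$ of $P$. If $Q$ has rank $0$, then the chain forces $Q$. If not, then $y$ is in no constituent of $Q$, so by the induction hypothesis the chain forces none of them. As it settles $Q$, it forces $Q$ again. So some $c_n$ forces both $P$ and $Q$, which contradicts Definition 3.1.\qed

\begin{lem} Let $p\in\PP$, $j<d$, and let $P$ be a code over $T_j$ of rank $1\leq\rho<\zeta_j$. There are $e\geq_\infty p_j$, $\sigma\in L_j$ and a code $P'$, which is $P$ or a constituent of $P$, such that $q_j$ forces $P'$ whenever $(j,e,\sigma)$ is a commitment of $q$.\end{lem}

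\pf If $p_j$ forces $P$, then put $e:=p_j$ and $P':=P$. Otherwise some $e\geq_\infty p_j$ forces a constituent $P'$ of $P$. Put $\sigma:=\rho$ if $\zeta_j<\omega_1$, and $\sigma:=\infty$ otherwise. If $(j,e,\sigma)$ is a commitment of $q$, then $e\to_\sigma q_j$, and Lemma 3.2 applies.\qed

\noindent{\bf Proof of Theorem 1.5.} (a) For each $j<d$, choose a countable set $\mathcal F_j$ of codes of ranks less than $\zeta_j$, closed under taking constituents, such that each $\nu_j$-open set is a union of members of $\mathcal F_j$. Enumerate as $(j_n,P_n)_{n\in\omega}$ the pairs $(j,P)$ such that $P\in\mathcal F_j$ has positive rank. (If there is no such pair, then we use $j=0$, $e=p_0$ and $\sigma=0$ at each step below.)

We define $p^w\in\PP$, for $w\in\omega^{<\omega}$, starting with $p^\emptyset:=\emptyset$. If $|w|=n$, then Lemma 3.4, applied to $p^w$, $j_n$ and $P_n$, gives $e$, $\sigma$ and a code $P'_w$. We put
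$$p^{w^\frown b}:={p^w}^\frown(j_n,e,\sigma,b)\qquad(b\in\omega).$$
Let $g(\alpha):=\Phi\big((p^{\alpha|n})_n\big)$. Then $\lambda\big(g(\alpha)\big)=\alpha$, and $g$ is continuous for the usual topologies.

For each $j$, the chain $(p^{\alpha|n}_j)_n$ settles every member of $\mathcal F_j$ of positive rank. By Lemma 3.3, $g(\alpha)_{j_n}\in P'_{\alpha|n}$. So $g(\alpha)_{j_n}\in P_n$ if and only if the code $P'_{\alpha|n}$ is $P_n$, and this depends only on $\alpha|n$. Thus each member of $\mathcal F_j$ has a clopen preimage under $\pi_j\circ g$, and $g$ is continuous for $\prod_j\nu_j$.\medskip

\noindent (b) It is enough to find disjoint Borel sets $H_0,H_1\subseteq\omega^\omega$, with $H_1\in\Ga(H_0\cup H_1)$, that no $\Ga$ set separates. Indeed, put $S_\varepsilon:=\lambda^{-1}(H_\varepsilon)$, so that $S_1\in\Ga(S_0\cup S_1)$. If a $\pot_\zeta(\Ga)$ set $D$ separated $S_0$ from $S_1$, then (a) would give $g$ such that $g^{-1}(D)$ is in $\Ga$ and separates $H_0$ from $H_1$.

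If $\Ga$ is not self-dual, then we take $H_0:=H$ and $H_1:=\neg H$. If $\Ga=\bD\xi$, then we take two disjoint $\bS\xi$ sets that no $\bD\xi$ set separates (see 22.16 in [K]).

Finally, let $\Ga$ be a self-dual Wadge class, with complete set $H$ and partition description $\big(1,(u_k)\big)$. Put
$$H_0:=\{0^n1\alpha\mid n\in\omega,\ \alpha\in H\},\qquad H_1:=\{0^n1\alpha\mid n\in\omega,\ \alpha\notin H\}.$$
Then $H_1\in\Ga(H_0\cup H_1)$. A $\Ga$ set separating $H_0$ from $H_1$ would agree with a set in some $\Ga_{u_k}$ on a neighborhood of $0^\infty$. This would give $H\in\Ga_{u_k}$, and thus $\Ga=\Ga_{u_k}$, whereas $\Ga_{u_k}$ is not self-dual.\qed

Corollary 1.6 follows at once from Theorems 1.4 and 1.5.

\section{Proof of Theorem 1.7.}

\noindent{\bf The graph.} We repeat the construction of Subsection 2.1 with $d=2$ and $\zeta=(\xi,\xi)$, with two changes. First, there is a single tree $T$, which plays the role of both $T_0$ and $T_1$. Stage $0$ creates only its root $o$. Secondly, $\PP$ is now a forest, whose roots are created by a third rule.\medskip

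\noindent{\bf (C)} Assume that $o\leq_\infty r$ and $\sigma<\xi$. Add to $\PP$ a new root $p=[r,\sigma]$, with the commitments $(0,r,\sigma)$ and $(1,r,\sigma)$. Add to $T$ two new children $p_0\neq p_1$ of $r$, with the arrows $r\to_\sigma p_0$ and $r\to_\sigma p_1$.\medskip

\noindent Rules (A) and (B) are unchanged. Each node $s$ has the child $\langle s,s,0\rangle$. Put $\XX:=[T]$, and let $\GG$ be the set of the pairs $\Phi\big((p^n)\big)$, where $(p^n)$ is a branch of $\PP$. Lemmas 3.2, 3.3 and 3.4 remain true, with the same proofs.

The two members of a pair coming from the root $p=[r,\sigma]$ split at $r$, and pass through $p_0$ and $p_1$ respectively. So $\GG$ is irreflexive, and the pair determines $p$. The pairs coming from $p$ form a closed set, by the proof of Lemma 2.1.1. The node at which two distinct branches split and the two nodes that follow it are locally constant functions of the pair. Hence $\GG$ is closed in the complement of the diagonal.\medskip

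\noindent{\bf The conditions (a) and (b) are incompatible.} It is enough to show that $\GG$ has no $\bD\xi$ coloring. If it has one, then $\XX=\bigcup_kQ_k$, where $Q_k$ is a code of rank less than $\xi$ and $Q_k^2\cap\GG=\emptyset$. Let $P^*$ be the code of rank $\xi$ whose constituents are the $Q_k$'s. It denotes the empty set. Let $\mathcal F$ be the closure of $\{P^*\}$ under taking constituents, and let $(P_n)$ enumerate its members of positive rank.

Put $c_0:=o$. Given $c_n$, choose $e\geq_\infty c_n$ forcing $P_n$ or one of its constituents, and put $c_{n+1}:=\langle e,e,0\rangle$. This chain is $\leq_\infty$-increasing, so it settles each $P_n$. By Lemma 3.3 it does not force $P^*$. So some node $r\geq_\infty o$ forces some $Q_k$.

Let $\sigma$ be the rank of $Q_k$, and put $p^0:=[r,\sigma]$. Using Lemma 3.4, we extend $p^0$ to a branch $(p^n)$ of $\PP$ such that both chains $(p^n_0)$ and $(p^n_1)$ settle every member of $\mathcal F\setminus\{P^*\}$ of positive rank. We have $r\to_\sigma p^n_i$ for all $n$ and $i$, because of the commitments of $p^0$. So both chains force $Q_k$, by Lemma 3.2. By Lemma 3.3, $\Phi\big((p^n)\big)\in Q_k^2\cap\GG$, a contradiction.\medskip

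\noindent{\bf One of (a) and (b) holds.} We use the notation of Subsection 2.3 with $X_0=X_1=X$, and an oracle for which $A$ is $\Ana$. The set
$$K:=\{y\in X\mid(y,y)\in\Cl_1A\}$$
is $\Ana$. If it is empty, then $X$ is covered by countably many basic $\theta_0$-clopen sets $B$ with $B^2\cap A=\emptyset$. These sets are $\bD\xi$, and making them disjoint gives (a).

So assume that $K\neq\emptyset$, and fix a complete metric for the Gandy-Harrington topology on $\Omega\subseteq X^2$. We attach sets $U_s$ and $O_s$ to the nodes of $T$, and a nonempty $\Ana$ set $V_p\subseteq A\cap\Omega$ to each $p\in\PP$. We require (i) and (iii) of Claim 2, and the following.\medskip

\noindent (ii$'$) $U_o=K$, $O_o=X$, and $O_s$ has diameter at most $2^{-|s|}$ if $s\neq o$.\smallskip

\noindent (iv$'$) $U_{p_i}=\pi_i[V_p]$. If $q$ is a successor of $p$, then $V_q\subseteq V_p$, and $V_q$ has Gandy-Harrington diameter at most $2^{-n}$, where $n$ is the height of $q$ in $\PP$.\smallskip

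\noindent (v$'$) If $(j,e,\sigma)$ is a commitment of $p$, then $\pi_j[V_p]\subseteq\cl_\sigma U_e$.\medskip

\noindent $\bullet$ The nodes created by (A) are treated as in Claim 2.\medskip

\noindent $\bullet$ Let $p=[r,\sigma]$ be created by (C). Then $U_r\subseteq K$. The set $W:=O_r\cap\cl_\sigma U_r$ is $\theta_0$-quasi-open, so $W^2$ is $\theta$-quasi-open. It contains $(y,y)\in\Cl_1A$ for any $y\in U_r$. So there is $z\in W^2\cap A\cap\Omega$. We choose neighborhoods $O_{p_i}\subseteq O_r$ of the $z_i$'s as in (ii$'$), and put
$$V_p:=W^2\cap A\cap\Omega\cap(O_{p_0}\times O_{p_1}).$$

\noindent $\bullet$ Let $q=p^\frown(j,e,\sigma,b)$ be created by (B). As in Claim 2, we choose $z\in V_p$ with $z_j\in U_e$, and then the neighborhoods $O_{q_i}$ of the $z_i$'s. We let $V_q$ be a $\Ana$ set of small enough diameter with
$$z\in V_q\subseteq V_p\cap\pi_j^{-1}(U_e)\cap(O_{q_0}\times O_{q_1}).$$

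\noindent In the last two cases (v$'$) holds, and it implies (iii).

Let $f(y)$ be the unique point in the intersection of the sets $\overline{O_s}$, for $s$ on $y$. This defines a continuous map $f:\XX\to X$. Let $(x_0,x_1)=\Phi\big((p^n)\big)\in\GG$. The $V_{p^n}$'s are nonempty clopen subsets of $\Omega$, they decrease, and their diameters tend to $0$. So they have a common point $z$, which is in $A$. As $z_i\in O_{p^n_i}$ for all $n$, we get $z=\big(f(x_0),f(x_1)\big)$. Thus (b) holds.\qed

\section{Proof of Proposition 1.8.}

Let $(S_0,S_1)$ be a test in $\XX_0\times\XX_1$.\medskip

\noindent (a) Exchanging the two members of the pairs, we may assume that $\Ga=\bS1$. Let $H\subseteq\omega^\omega$ be Borel and not $\bS{\zeta_0}$. Let $A_0\subseteq\omega^\omega\times\omega^\omega$ be a closed set with $\pi_0[A_0]=H$, and put $A_1:=(\neg H)\times\omega^\omega$. The first projection of a $\pot_\zeta(\bS1)$ set is $\bS{\zeta_0}$, so no such set separates $A_0$ from $A_1$. Let $f_0,f_1$ witness that $(S_0,S_1)\leq(A_0,A_1)$.

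If $\XX_1$ is $\sigma$-compact, then $H':=\pi_0\big[A_0\cap(\omega^\omega\times f_1[\XX_1])\big]$ is an $F_\sigma$ subset of $H$. The set $f_0^{-1}(H')\times\XX_1$ separates $S_0$ from $S_1$, and it is $\pot_\zeta(\bS1)$ since $\zeta_0\geq2$. This is a contradiction.\medskip

\noindent (b) As $\zeta_0$ and $\zeta_1$ are countable, the Borel ranks of the $\pot_\zeta(\Ga)$ sets are bounded below $\omega_1$. So there is a Borel subset of $\omega^\omega\times\{0\}$ which is not $\pot_\zeta(\Ga)$. A one-to-one reduction of the test to this set and its complement shows that $\XX_1$ has at most one point. By symmetry, so does $\XX_0$. Then $S_0$ is clopen, and separates $S_0$ from $S_1$, a contradiction.\qed

\section{References.}

\noindent [A]\ \ C. J. Ash, Recursive labelling systems and stability of recursive structures in hyperarithmetical degrees, {\it Trans. Amer. Math. Soc.} 298 (1986), 497-514

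\noindent [C-M-M]\ \ R. Carroy, A. Medini and S. M\"uller, Constructing Wadge classes, {\it Bull. Symb. Log.} 28 (2022); arXiv:1907.07612

\noindent [G-L-T-Z]\ \ N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology, forcing, and graph colourings, arXiv:2604.05554 (2026)

\noindent [H-K-Lo]\ \ L. A. Harrington, A. S. Kechris and A. Louveau, A Glimm-Effros dichotomy for Borel equivalence relations, {\it J. Amer. Math. Soc.} 3 (1990), 903-928

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent [L1]\ \ D. Lecomte, How can we recognize potentially $\bP\xi$ subsets of the plane?, {\it J. Math. Log.} 9 (2009); arXiv:0905.4875

\noindent [L2]\ \ D. Lecomte, Potential Wadge classes, {\it Mem. Amer. Math. Soc.} 221 (2013); arXiv:1002.1455

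\noindent [L3]\ \ D. Lecomte, A separation result for countable unions of Borel rectangles, {\it J. Symb. Log.} 84 (2019); arXiv:1708.00642

\noindent [L-Z]\ \ D. Lecomte and M. Zelen\'y, Baire-class $\xi$ colorings: the first three levels, {\it Trans. Amer. Math. Soc.} 366 (2014); arXiv:1104.4860

\noindent [Lo1]\ \ A. Louveau, A separation theorem for $\Ana$ sets, {\it Trans. Amer. Math. Soc.} 260 (1980), 363-378

\noindent [Lo2]\ \ A. Louveau, Ensembles analytiques et bor\'eliens dans les espaces produit, {\it Ast\'erisque} 78 (1980)

\noindent [Lo-SR1]\ \ A. Louveau and J. Saint Raymond, Borel classes and closed games: Wadge-type and Hurewicz-type results, {\it Trans. Amer. Math. Soc.} 304 (1987), 431-467

\noindent [Lo-SR2]\ \ A. Louveau and J. Saint Raymond, The strength of Borel Wadge determinacy, {\it Cabal Seminar 81-85}, Lecture Notes in Math. 1333 (1988), 1-30

\noindent [M]\ \ Y. N. Moschovakis, {\it Descriptive set theory}, North-Holland, 1980

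\noindent [S]\ \ J. R. Steel, Forcing with tagged trees, {\it Ann. Math. Logic} 15 (1978), 55-74

\noindent [W]\ \ W. W. Wadge, {\it Reducibility and determinateness on the Baire space}, Ph.D. thesis, University of California, Berkeley, 1983

\end{document}
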